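\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CM}{\mathcal M}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\AP}{AP}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Tail variational principle for sofic group actions]{Tail variational principle and asymptotic $h$-expansiveness for sofic group actions}
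\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the tail variational principle for all actions of countable sofic groups and localize it at each invariant measure. For amenable groups we show that it holds exactly at the scale of every finite closed cover. In the sofic principle the tails are conditional entropies. An action of a free group shows that they cannot be replaced by differences of entropies.
\end{abstract}

\maketitle

\section{Motivation}

The tail variational principle expresses Misiurewicz's tail entropy \cite{Mi} through invariant measures. It is due to Downarowicz for $\ZZ$-actions \cite{D} (see also \cite{Bu}), and to Downarowicz and Zhang for finite entropy actions of amenable groups \cite[Theorem 2.1]{DZ}. Since then, Carrand \cite{Ca} has given a version for a single map based on partitions of unity. Glasner and Liu \cite{GL} have proved that every countable amenable group has the comparison property, which removes the prefix ``quasi'' from the characterization of asymptotic $h$-expansiveness in \cite[Theorem 2.2]{DZ}.

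Tail entropy also makes sense for sofic groups. Chung and Zhang \cite{CZ} defined it and showed that it bounds the defect of upper semicontinuity of the entropy function. As far as we know, no variational principle for it has been found. There are two candidates, because the tails $\theta_k$ in \cite{DZ} can be read either as conditional entropies or as differences $h-h_k$. For amenable groups the two readings agree. We decide both for sofic groups: the first gives a true statement for every action, and the second is false.

\section{Introduction and statements of the main results}

Let $G$ be a countably infinite group acting by homeomorphisms on a compact metric space $(X,\rho)$. We write $\CM(X)$ for the Borel probability measures and $\CM(X,G)$ for the invariant ones. Covers and partitions are finite and Borel, and $\CQ\succeq\CW$ means that $\CQ$ is finer than $\CW$. A \emph{scale} is a sequence $(\CW_k)$ of closed covers such that $\CW_{k+1}\succeq\CW_k$, $\diam\CW_k\to0$, and the interiors of the members of each $\CW_k$ cover $X$. Every $X$ has a scale, and a refining sequence of clopen partitions is one.

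Suppose that $G$ has a sofic approximation $\Sigma$. Let $h_{\Sigma,\mu}(X|\CQ)$ be the conditional sofic entropy of Hayes \cite{Ha}, and put
\begin{equation}\label{theta}
\theta_k(\mu)=\sup\{h_{\Sigma,\mu}(X|\CQ):\CQ\succeq\CW_k\text{ a partition}\},\qquad u_1=\lim_k\tilde\theta_k ,
\end{equation}
where $\tilde\theta_k$ is the upper semicontinuous envelope on $\CM(X,G)$. If $\CW_k$ is a partition, the supremum is attained at $\CQ=\CW_k$. We denote by $h^*_\Sigma(X,G)$ the tail entropy of \cite{CZ}, and by $h^*_\Sigma(\mu)$ its analog counting only approximate orbits distributed close to $\mu$. Definitions are given in Section \ref{prel}.

\begin{theorem}\label{A}
For every action of a sofic group, every sofic approximation and every scale,
$$
h^*_\Sigma(X,G)=\max_{\mu\in\CM(X,G)}u_1(\mu)=\lim_{k\to\infty}\ \sup_{\mu\in\CM(X,G)}\theta_k(\mu).
$$
Moreover, $u_1(\mu)=h^*_\Sigma(\mu)$ for every $\mu\in\CM(X,G)$.
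\end{theorem}

Entropy is not assumed finite, and a supremum or maximum over the empty set is $-\infty$. In particular, an action is asymptotically $h$-expansive, meaning $h^*_\Sigma(X,G)\le0$, if and only if $\max(\theta_k,0)\to0$ uniformly.

For amenable groups no passage to the limit is needed. Let
$$
h_\mu(\CW,G)=\inf\{h_\mu(\CQ,G):\CQ\succeq\CW\text{ a partition}\}
$$
be the entropy of a cover, studied by Romagnoli \cite{R1} and by Huang, Ye and Zhang \cite{HYZ}.

\begin{theorem}\label{B}
Let $G$ be amenable. For every action $(X,G)$ and every closed cover $\CW$,
\begin{equation}\label{exact}
h_G(X|\CW)=\sup_{\mu\in\CM(X,G)}\bigl(h_\mu(X,G)-h_\mu(\CW,G)\bigr).
\end{equation}
If the action has finite entropy and $(\CW_k)$ is a scale, then the functions $\mu\mapsto h_\mu(\CW_k,G)$ form an entropy structure.
\end{theorem}

Applying \eqref{exact} along a scale and letting $k\to\infty$ recovers \cite[Theorem 2.1]{DZ}. We have not found \eqref{exact} in the literature even for $\ZZ$. The closest results, \cite[Proposition 5.1]{DZ} and \cite{R2}, condition on a partition. For open covers \eqref{exact} fails (Example \ref{open}). For $\ZZ$, the last assertion of the theorem goes back to \cite{D}.

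The difference form does not extend to sofic groups, even in the limit.

\begin{theorem}\label{C}
There exist a finitely generated free group $G$, a sofic approximation $\Sigma$ given by a chain of normal subgroups of finite index, a zero-dimensional action $(X,G)$ of finite entropy, and a clopen partition $\CP$ of $X$, such that
$$
h_{\Sigma,\mu}(\CP)=h_{\Sigma,\mu}(X,G)\ \text{ for all }\mu\in\CM(X,G),\qquad\text{but}\qquad h^*_\Sigma(X,G)>0 .
$$
\end{theorem}

For a refining sequence of clopen partitions $\CP_k\succeq\CP$, all the functions $h_k(\mu)=h_{\Sigma,\mu}(\CP_k)$ then equal the entropy function. So both \cite[Theorem 2.1]{DZ} and the equivalence of (1) and (2) in \cite[Theorem 2.2]{DZ} fail for sofic groups when read with differences.

\section{Preliminaries on entropy}\label{prel}

A sofic approximation $\Sigma$ is a sequence of maps $g\mapsto\sigma_i^g$ from $G$ to the permutations of $[d_i]=\{1,\dots,d_i\}$ with the following property. For all $g,h\in G$, on a set of $v\in[d_i]$ of density tending to $1$, we have $\sigma_i^g\sigma_i^hv=\sigma_i^{gh}v$, and $\sigma_i^gv\ne v$ unless $g=e$. We may assume that $\sigma^e_i$ is the identity. The letter $F$ denotes a finite subset of $G$, and $\log0=-\infty$.

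\subsection{Topological notions}
Let $N(\CU,A)$ be the least number of members of $\CU$ needed to cover $A$. Let $\CU^{\times d}$ be the product cover of $X^d$, and let $\CU^F=\bigvee_{g\in F}g^{-1}\CU$.

The empirical measure of $\phi\in X^{d_i}$ is $m_\phi=d_i^{-1}\sum_v\delta_{\phi(v)}$. For an open set $O\subset\CM(X)$, let $\Map_i(F,\delta,O)$ consist of those $\phi$ for which $m_\phi\in O$ and
$$
d_i^{-1}\sum_v\rho\bigl(g\phi(v),\phi(\sigma_i^gv)\bigr)^2<\delta^2\qquad(g\in F).
$$
Put
$$
h_\Sigma(\CU|\CW;O)=\inf_{F,\delta}\limsup_i\frac1{d_i}\log\max_{W\in\CW^{\times d_i}}N\bigl(\CU^{\times d_i},\Map_i(F,\delta,O)\cap W\bigr),
$$
and let $h_\Sigma(X|\CW;O)$ be the supremum over open covers $\CU$. We omit $O$ when $O=\CM(X)$. Then
$$
h^*_\Sigma(X,G)=\inf_\CW h_\Sigma(X|\CW),\qquad h^*_\Sigma(\mu)=\inf_\CW\inf_{O\ni\mu}h_\Sigma(X|\CW;O),
$$
where $\CW$ ranges over open covers. Refining $\CW$ can only decrease these quantities, so both infima over $\CW$ are limits along any scale.

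For amenable $G$, with a F{\o}lner sequence $(F_n)$, we use the notation of \cite{DZ}:
$$
h_G(\CU|\CW)=\lim_n\frac1{|F_n|}\log\max_{W\in\CW^{F_n}}N(\CU^{F_n},W).
$$
Again $h_G(X|\CW)$ is the supremum over open $\CU$, and $h^*(X,G)$ is its infimum over open $\CW$. By \cite{CZ}, $h^*(X,G)=h^*_\Sigma(X,G)$. Taking the maximum over $W\in\bigvee_{g\in G}g^{-1}\CW$ instead defines $\bar h_G(\CU|\CW)$. Taking it over the fibers of a factor map $Y\to S$, and then the supremum over $\CU$, defines $\bar h_G(Y|S)$. We need the topological Pinsker formula \cite[Theorem 4.2]{DZ} and the relative variational principle (\cite[Theorem 13.3]{DoZ}, \cite[Theorem 5.1]{Ya}):
\begin{gather}
h_G(\CU|\CW)=\bar h_G(\CU|\CW)\quad\text{for $\CU$ open and $\CW$ closed},\label{pinsker}\\
\bar h_G(Y|S)=\sup_{\nu\in\CM(Y,G)}h_\nu(Y,G|S).\label{relative}
\end{gather}

\subsection{Measure-theoretic notions}
Let $G$ preserve a probability measure $\nu$ on $Y$, and let $\CR$ be a partition of $Y$. An \emph{$\CR$-name} is a map $a:[d_i]\to\CR$. It induces a name $a_\CP$ for every coarser partition $\CP$. Let $\AP_i(\CR,F,\delta)$ be the set of names for which the distribution of $(a(\sigma_i^gv))_{g\in F}$, with $v$ uniform, is at $\ell^1$-distance less than $\delta$ from the $\nu$-distribution of $(\CR(gy))_{g\in F}$. Following \cite[Section 2]{Ha}, put
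$$
h_{\Sigma,\nu}(\CP|\CQ)=\inf_{\CR,F,\delta}\limsup_i\frac1{d_i}\log\max_b\bigl|\{a_\CP:a\in\AP_i(\CR,F,\delta),\ a_\CQ=b\}\bigr|,
$$
where $\CR\succeq\CP\vee\CQ$. This is an isomorphism invariant, increasing in $\CP$ and decreasing in $\CQ$. It satisfies \cite[Section 2]{Ha}
\begin{equation}\label{triangle}
h_{\Sigma,\nu}(\CP|\CQ')\le h_{\Sigma,\nu}(\CP|\CQ)+H_\nu(\CQ|\CQ').
\end{equation}
If $(X,\mu)$ is a factor of $(Y,\nu)$, possibly $Y$ itself, then $h_{\Sigma,\nu}(X|\CQ)$ is the supremum over partitions $\CP$ lifted from $X$. If $\CQ$ is also lifted from $X$, then
\begin{equation}\label{factor}
h_{\Sigma,\nu}(X|\CQ)\le h_{\Sigma,\mu}(X|\CQ),
\end{equation}
since on the left more partitions $\CR$ are allowed.

A trivial $\CQ$ gives $h_{\Sigma,\nu}(\CP)$ and the sofic entropy $h_{\Sigma,\nu}(Y,G)$ of \cite{Bo,KL,Ke}. If $\CP$ generates, then $h_{\Sigma,\nu}(Y,G)=h_{\Sigma,\nu}(\CP)\le\log|\CP|$. Topological sofic entropy is the supremum of the entropies of invariant measures \cite{KL}.

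Symbols without $\Sigma$ denote the classical entropies for amenable $G$. In that case conditional sofic entropy agrees with the classical one \cite[Appendix A]{Ha}, so \eqref{theta} becomes $\theta_k(\mu)=h_\mu(X,G)-h_\mu(\CW_k,G)$. For every Borel cover $\CW$ we have \cite[Section 4]{HYZ}
\begin{equation}\label{hyz}
h_\mu(\CW,G)=\lim_n\frac1{|F_n|}\inf\{H_\mu(\CQ):\CQ\succeq\CW^{F_n}\text{ a partition}\}.
\end{equation}

\subsection{Entropy structure}
Let $G$ be amenable and let $(X,G)$ have finite entropy. A nondecreasing sequence $(h_k)$ of functions on $\CM(X,G)$ is an \emph{entropy structure} if the following holds \cite[Section 3.3]{DZ}. For every principal zero-dimensional extension $\pi:X'\to X$ and every refining sequence $(\CP_m)$ of clopen partitions of $X'$, each term of either of the sequences $h_k(\pi\mu')$ and $h_{\mu'}(\CP_m,G)$ is dominated by some term of the other, uniformly in $\mu'$ and up to any given $\eps>0$.

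\section{Conditional variational principle for closed covers}

A sequence $\phi_i\in Y^{d_i}$, defined for infinitely many $i$, is called \emph{$\nu$-generic} if for all $F$, $\delta$ and $O\ni\nu$ it eventually lies in $\Map_i(F,\delta,O)$.

\begin{lemma}\label{names}
Let $(Y,G)$ be a topological action, $\nu\in\CM(Y,G)$, and let $\CP,\CQ$ be partitions into sets with $\nu$-null boundaries. Suppose that nonempty sets $E_i\subset Y^{d_i}$, given for infinitely many $i$, have these properties:
\begin{itemize}
\item every sequence $\phi_i\in E_i$ is $\nu$-generic;
\item the members of $E_i$ have a common $\CQ$-name and at least $e^{cd_i-o(d_i)}$ different $\CP$-names.
\end{itemize}
Then $h_{\Sigma,\nu}(\CP|\CQ)\ge c$.
\end{lemma}

\begin{proof}
Fix $\CR\succeq\CP\vee\CQ$, $F$ and $\delta$. The sets with null boundary form a dense subalgebra of the measure algebra. Hence there is a map $r:Y\to\CR$ whose level sets have null boundaries, such that $r(y)\subset(\CP\vee\CQ)(y)$ for all $y$ and $\nu\{y:r(y)\ne\CR(y)\}<\delta/(4|F|)$.

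For a generic sequence, the distribution of $(\phi_i(\sigma_i^gv))_{g\in F}$ converges weakly to that of $(gy)_{g\in F}$. Thus, for large $i$, we have $r\circ\phi\in\AP_i(\CR,F,\delta)$ for every $\phi\in E_i$. The name $r\circ\phi$ induces the $\CP$-name and the $\CQ$-name of $\phi$.
\end{proof}

For a closed cover $\CW$, let $\Omega$ be the full shift with alphabet $\CW$, where $(hw)_g=w_{gh}$. The set
$$
X_\CW=\{(x,w)\in X\times\Omega: gx\in w_g\text{ for all }g\in G\}
$$
is compact and invariant. Let $\CZ$ be its clopen partition by the value of $w_e$. For $\nu\in\CM(X_\CW,G)$, let $\nu_X$ be the marginal on $X$.

A partition $\CQ\succeq\CW$ of $X$ gives an equivariant Borel section $X\to X_\CW$, by assigning to each atom a member of $\CW$ containing it. The partition $\CZ$ pulls back to a coarsening of $\CQ$. We call the image of $\mu$ under this section the \emph{$\CQ$-lift} of $\mu$. A general $\nu$ can be regarded as a randomized partition inscribed in $\CW$.

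\begin{prop}\label{cvp}
For a closed cover $\CW$ and an open set $O\subset\CM(X)$,
$$
\sup_{\nu_X\in O}h_{\Sigma,\nu}(X|\CZ)\le h_\Sigma(X|\CW;O)\le\sup_{\nu_X\in\overline O}h_{\Sigma,\nu}(X|\CZ),
$$
where $\nu$ ranges over $\CM(X_\CW,G)$. In particular, $h_\Sigma(X|\CW)=\sup_\nu h_{\Sigma,\nu}(X|\CZ)$.
\end{prop}

\begin{proof}
We adapt the method of Kerr and Li \cite{KL}.

\emph{First inequality.} Fix $\nu$ with $\nu_X\in O$, a partition $\CP$ of $X$, and $\eta\in(0,\frac14)$. Choose compact sets $K_P\subset P$ $(P\in\CP)$ whose union $K$ has $\nu_X(K)>1-\eta$. Choose an open cover $\CU$, each member of which meets at most one $K_P$.

Given $F\ni e$ and $\delta$, let $\CS\succeq\CP\vee\{K,X\setminus K\}$ be a partition of $X$ of small diameter. Let $\CR=\CS\vee\CZ$, a partition of $X_\CW$. Select a point in each atom $R$ and denote its first coordinate by $x_R$. For $a\in\AP_i(\CR,F,\delta')$ put $\phi_a(v)=x_{a(v)}$.

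For all but $\delta'd_i$ values of $v$, the pattern $(a(\sigma_i^gv))_{g\in F}$ has positive measure. For such $v$ there is $x\in X$ with $\rho(gx,\phi_a(\sigma_i^gv))\le\diam\CS$ for all $g\in F$. So, if $\diam\CS$ and $\delta'$ are small enough, then $\phi_a\in\Map_i(F,\delta,O)$, and $\phi_a(v)\notin K$ for at most $2\eta d_i$ values of $v$.

The $\CP$-name of $\phi_a$ is $a_\CP$, and $\phi_a$ lies in the member of $\CW^{\times d_i}$ specified by $a_\CZ$. Within one member of $\CU^{\times d_i}$, the name $a_\CP$ is determined by the set $\{v:\phi_a(v)\notin K\}$ and by its values on that set. Hence
$$
h_{\Sigma,\nu}(\CP|\CZ)\le h_\Sigma(\CU|\CW;O)+H(2\eta,1-2\eta)+2\eta\log|\CP|.
$$
Now let $\eta\to0$.

\emph{Second inequality.} Let $\CU$ be an open cover with $c=h_\Sigma(\CU|\CW;O)>-\infty$. Take $\tau>0$ such that every open $\tau$-ball lies in a member of $\CU$. A maximal $\tau$-separated subset of a set $A\subset X^d$, in the maximum metric, has at least $N(\CU^{\times d},A)$ elements.

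By a diagonal argument, along a subsequence of indices there are $F_i\uparrow G$, $\delta_i\downarrow0$, names $W_i:[d_i]\to\CW$, and $\tau$-separated sets
$$
E_i\subset\Map_i(F_i,\delta_i,O)\cap\prod_vW_i(v),\qquad|E_i|\ge e^{cd_i-o(d_i)}.
$$
Lift $\phi\in E_i$ to $X\times\Omega$ by
$$
\hat\phi(v)=\bigl(\phi(v),(W_i(\sigma_i^gv))_{g\in G}\bigr).
$$
Cover the compact space $\CM(X\times\Omega)$ by $e^{o(d_i)}$ sets of diameter $o(1)$, and keep the most populated one. After passing to subsets of $E_i$ of the same growth rate and to a further subsequence, we may assume that the measures $m_{\hat\phi}$, $\phi\in E_i$, converge uniformly to one measure $\nu$.

The lifts are asymptotically equivariant, so $\nu$ is invariant and the lifts are $\nu$-generic. They take values in the closed set $\{(x,w):x\in w_e\}$. By invariance, $\nu(X_\CW)=1$. Also $\nu_X\in\overline O$.

Let $\CP$ be a partition of $X$ of diameter less than $\tau$ with $\nu_X$-null boundaries. The lifts have distinct $\CP$-names and the common $\CZ$-name $W_i$. Lemma \ref{names} gives $h_{\Sigma,\nu}(\CP|\CZ)\ge c$.
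\end{proof}

\section{Removal of randomness}

We now pass from randomized partitions to partitions of $X$. For any group this can be done with a small loss and a change of scale.

\begin{lemma}\label{approx}
Let $\CV=\{V_1,\dots,V_n\}$ be a cover whose interiors cover $X$, and let $\eps>0$. If $\CW$ is a closed cover of sufficiently small diameter, then for every $\nu\in\CM(X_\CW,G)$ there is a partition $\CQ\succeq\CV$ of $X$ with $H_\nu(\CQ|\CZ)<\eps$.
\end{lemma}

\begin{proof}
The functions $f_j(x)=\min\{1,\rho(x,X\setminus V_j)\}$ are $1$-Lipschitz, and $\max_jf_j\ge\lambda$ for some constant $\lambda>0$. For $s\in(0,\lambda)$, let $q_s(x)$ be the least $j$ with $f_j(x)>s$. The level sets of $q_s$ form a partition $\CQ_s\succeq\CV$.

Select a point $x_W$ in each nonempty $W\in\CW$. For $(x,w)\in X_\CW$, we can have $q_s(x)\ne q_s(x_{w_e})$ only if $s$ lies between $f_j(x)$ and $f_j(x_{w_e})$ for some $j$. Such $s$ form a set of length at most $n\diam\CW$. By Fubini's theorem, for some $s$ the partition $\CZ$ predicts $\CQ_s$ with error probability at most $n\diam\CW/\lambda$. Fano's inequality finishes the proof.
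\end{proof}

For amenable groups there is no loss at all. The argument is random coding, as in rate distortion theory (compare \cite{LE}).

\begin{lemma}\label{coding}
Let $G$ be amenable, $\CW$ a closed cover, $\nu\in\CM(X_\CW,G)$ and $\mu=\nu_X$. Then
$$
h_\mu(\CW,G)\le h_\nu(\CZ,G)-h_\nu(\CZ,G|X).
$$
\end{lemma}

\begin{proof}
Fix $F$ and let $\lambda$ be the distribution of $w|_F$ under $\nu$. Say that a pattern $b:F\to\CW$ \emph{covers} $x$ if $gx\in b_g$ for all $g\in F$. Let $p(x)$ be the $\lambda$-measure of the set of patterns covering $x$. The conditional distribution of $w|_F$ given $x$ is carried by that set, so its divergence from $\lambda$ is at least $-\log p(x)$. Integrating,
$$
-\int\log p\,d\mu\le I_F:=H_\nu(\CZ^F)-H_\nu(\CZ^F|X).
$$

Draw $b^1,b^2,\dots$ independently from $\lambda$, and let $J(x)$ be the first $j$ for which $b^j$ covers $x$. The mean of $J(x)$ is $1/p(x)$. By the theorems of Jensen and Fubini, some realization satisfies $\int\log J\,d\mu\le I_F$.

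The map $x\mapsto b^{J(x)}$, extended suitably over a null set, defines a finite partition $\CQ\succeq\CW^F$. Comparing the distribution of $J$ with the weights $j^{-1-\eps}$ gives
$$
H_\mu(\CQ)\le H_\mu(J)\le(1+\eps)I_F+\log\sum_{j\ge1}j^{-1-\eps}.
$$
Take $F=F_n$, divide by $|F_n|$, apply \eqref{hyz}, and let $\eps\to0$.
\end{proof}

\section{Failure of the addition formula}

This section prepares the proof of Theorem \ref{C}. We first need Tanner codes on graphs of large girth which have many codewords, although they have more equations than unknowns. For graphs of growing degree, codes beating the count of equations were built in \cite{KT}. We need bounded degree, and obtain it by restricting modular forms to the supersingular locus, an idea that goes back to Serre \cite{Se}. The next proposition serves only as a tool, and we claim no priority for it.

\begin{prop}\label{codes}
Let $\Delta=530$ and $m=133$. There exist $\kappa>0$, a free group $G$ acting freely on the $\Delta$-regular tree $T$ with finite quotient $\Gamma_0$, and a decreasing chain of normal subgroups $G_i$ of finite index $d_i$ and trivial intersection, with the following properties.

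For arbitrarily large finite fields $\FF$, there are $m$-dimensional $\FF$-spaces $C_v$ attached to the vertices of $\Gamma_0$, and functionals $\ell_{v,f}:C_v\to\FF$ attached to the edges $f$ at $v$. After lifting these data to $\Gamma_i=G_i\backslash T$:
\begin{enumerate}
\item[(a)] each nonzero vector of $C_v$ is annihilated by fewer than $m$ of the functionals $\ell_{v,f}$;
\item[(b)] the families $(c_v)\in\bigoplus_vC_v$ satisfying $\ell_{u,f}(c_u)=\ell_{v,f}(c_v)$ for all edges $f=uv$ of $\Gamma_i$ form a space of dimension at least $\kappa d_i$;
\item[(c)] the Cayley graphs of $G/G_i$, for a fixed finite generating set of $G$, are expanders.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L=\mathbb Q(\sqrt5)$, with ring of integers $\mathfrak o$, and let $p=23$, which is inert in $L$. Let $\Lambda_i\subset\mathrm{SL}_2(\mathfrak o)$ be the principal congruence subgroup of level $3^{i+2}$, $i\ge0$. Let $M_i$ be the fiber over $\overline\FF_p$ of the Hilbert--Blumenthal moduli scheme with complex fiber $\Lambda_i\backslash\mathbb H^2$. Let $\omega$ be the determinant of the Hodge bundle. We use four classical facts.

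\begin{enumerate}
\item[(H1)] (\cite{Ra,Ch}; see also \cite{Go}.) The surface $M_i$ is smooth, with canonical bundle $\omega^2$. The map $M_i\to M_0$ is a Galois \'etale cover of degree $n_i=[\Lambda_0:\Lambda_i]$, compatible with $\omega$. Negative powers of $\omega$ have no nonzero sections. By reduction of integral forms, $\dim H^0(M_i,\omega^j)$ is at least the dimension $s_{i,j}$ of the space of complex cusp forms of parallel weight $j$ for $\Lambda_i$.

\item[(H2)] (Shimizu's formula, \cite[Chapter II]{Fr}.) For even $j\ge4$ we have $s_{i,j}=\gamma n_i(j-1)^2+\gamma_i$, where $\gamma>0$ is a constant and $\gamma_i$ does not depend on $j$.

\item[(H3)] (\cite{St,BG,Go}.) The Hasse invariant, a section of $\omega^{p-1}$, has a reduced divisor $D_i$, the supersingular locus. It is the preimage of $D_0$, and it is a projective curve with ordinary double points. Its irreducible components are smooth rational curves, each passing through exactly $p^2+1$ double points.

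\item[(H4)] (Uniformization: \cite{St}, \cite[Section 4]{KR}, \cite[Chapter 6]{RZ}.) Let $T$ be the Bruhat--Tits tree of $\mathrm{SL}_2(L_p)$. The dual graph of a connected component of $D_0$ is $G\backslash T$. Here $G$ acts freely, and is the principal congruence subgroup of level $9$ in the norm one group of an $\mathfrak o[1/p]$-order in a totally definite quaternion algebra over $L$ split at $p$. The connected components of $D_i$ above it have dual graph $G_i\backslash T$, where $G_i$ is the principal congruence subgroup of level $3^{i+2}$.
\end{enumerate}

By (H1) and (H2), $\dim H^0(M_i,\omega^6)\ge s_{i,6}-s_{i,4}=16\gamma n_i$. A section of $\omega^6$ vanishing on $D_i$ is the product of the Hasse invariant and a section of $\omega^{7-p}$, so it is zero. Therefore
$$
\dim H^0(D_i,\omega^6)\ge16\gamma n_i .
$$
Hence there are $\kappa>0$ and a connected component of $D_0$ whose preimage in $D_i$ has at least $\kappa n_i$ independent sections of $\omega^6$ for infinitely many $i$. We keep only these $i$. The Galois group permutes the connected components of this preimage transitively. So each of them has at least $\kappa d_i$ independent sections, where $d_i=[G:G_i]$ is its degree.

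Let $R$ be an irreducible component of $D_i$, and let $t=\deg\omega|_R$. Adjunction gives $2t+R^2=-2$, while $(p-1)t=D_i\cdot R=R^2+p^2+1$. Thus $t=p-1$.

For a vertex $v$ of $\Gamma_0=G\backslash T$, let $C_v$ be the space of sections of $\omega^6$ on the corresponding projective line. Its dimension is $6(p-1)+1=m$, and $p^2+1=\Delta$. Trivialize $\omega^6$ at each double point $f$, and let $\ell_{v,f}$ be evaluation at $f$. A nonzero section has at most $m-1$ zeros, which gives (a).

Projective lines are simply connected, so each irreducible component of $D_i$ maps isomorphically onto one of $D_0$. A section on $D_i$ is a family of sections on these components which agree at the double points. This gives (b) over $\overline\FF_p$. Once bases are chosen, the finitely many functionals are defined over a finite field and all its extensions, and the dimension in (b) does not depend on the field.

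Finally, (c) is property $(\tau)$ for congruence subgroups \cite{Cl}.
\end{proof}

The girth $g_i$ of $\Gamma_i$ tends to infinity. Let $\Sigma$ consist of the actions of $G$ on $G/G_i$ by left translation.

\begin{prop}\label{lossy}
For these $G$ and $\Sigma$ there are a full shift $Y$ with uniform Bernoulli measure $\nu$, a block code $\pi:Y\to Z$ into a full shift with zero-coordinate partition $\CB$, and $\kappa'>0$, such that
\begin{enumerate}
\item[(i)] $h_{\Sigma,\nu}(\pi^{-1}\CB)=h_{\Sigma,\nu}(Y,G)$;
\item[(ii)] $h_{\Sigma,\nu}(Y|\pi^{-1}\CQ)\ge\kappa'$ for every partition $\CQ$ of $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $q=|\FF|$ so large that $\Delta^2q^m(q-1)^{-m-1}\le\frac12$, and orient the edges of $\Gamma_0$. Let $Y$ be the space of labelings $(\alpha,c)$ of $T$, with $\alpha_f\in\FF^*$ on edges and $c_v\in C_v$ on vertices. It is a full $G$-shift, whose zero-coordinate partition $\CA$ reads the labels on a fundamental domain. Define
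$$
\pi(\alpha,c)=(\alpha,A_\alpha c),\qquad(A_\alpha c)_f=\ell_{v,f}(c_v)-\alpha_f\,\ell_{u,f}(c_u)\quad\text{for }f=(u,v).
$$
The same formulas apply to labelings $y$ of $\Gamma_i$, which we identify with $G_i$-invariant points of $Y$. Such a labeling gives an equivariant map $\phi_y:gG_i\mapsto gy$. The $\CA$-name of $\phi_y$ encodes $y$, and its $\pi^{-1}\CB$-name encodes $\pi(y)$.

\emph{Step 1: two ways to sample $\nu$.} If $y=(\alpha,c)$ is a uniformly random labeling of $\Gamma_i$, then $m_{\phi_y}\to\nu$ in probability, by Chebyshev's inequality.

The same holds for $y=(d\xi,c)$, where $\xi$ is an independent uniformly random $\FF^*$-valued function on the vertices and $(d\xi)_{(u,v)}=\xi_v/\xi_u$. Indeed, this is a block code applied to a uniformly random labeling, and on the tree the ratios $\xi_v/\xi_u$ are independent and uniform. (This is the mechanism of the Ornstein--Weiss example \cite{OW}.)

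Choose neighborhoods $O_i$ shrinking to $\nu$ so slowly that, in both cases, $m_{\phi_y}\in O_i$ with probability tending to $1$. Call $y$ \emph{typical} when $m_{\phi_y}\in O_i$.

\emph{Step 2: for uniform $\alpha$ the kernel of $A_\alpha$ is small.} Let $c\in\ker A_\alpha$. Call an edge $f=(u,v)$ \emph{active} if $\ell_{u,f}(c_u)\ne0$, or equivalently $\ell_{v,f}(c_v)\ne0$. By (a), every vertex of the support of $c$ meets at least $\Delta-m+1\ge2m+2$ active edges. The restriction of $c$ to a component of the graph of active edges again lies in the kernel. So the kernel is spanned by vectors whose support is connected and contains a cycle.

Let $n$ be the number of vertices of $\Gamma_i$. There are at most $n\Delta^{2s}$ connected sets of $s$ vertices, and each supports at most $q^{ms}$ vectors. A given vector with support of size $s$ lies in $\ker A_\alpha$ with probability at most $(q-1)^{-(m+1)s}$, because it prescribes $\alpha$ on at least $(m+1)s$ active edges. Consequently
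$$
\mathbb E\dim\ker A_\alpha\le n\sum_{s\ge g_i}2^{-s}=o(d_i).
$$

By Step 1 and Markov's inequality, for large $i$ at least half of the $|\CA|^{d_i}$ labelings are typical and have $\dim\ker A_\alpha=o(d_i)$. They have at least $|\CA|^{d_i}e^{-o(d_i)}$ images under $\pi$. Lemma \ref{names}, with trivial $\CQ$, gives $h_{\Sigma,\nu}(\pi^{-1}\CB)\ge\log|\CA|$. Since $\CA$ generates, (i) follows.

\emph{Step 3: for $\alpha=d\xi$ the kernel is large.} The substitution $c_v=\xi_vc'_v$ identifies $\ker A_{d\xi}$ with the space in (b). By Step 1, for large $i$ there is $\xi$ such that $(d\xi,c)$ is typical for at least half of all $c$. Hence some fiber of $\pi$ contains at least $\frac12q^{\kappa d_i}$ typical labelings.

For clopen $\CQ$, the corresponding maps $\phi_y$ have a common $\pi^{-1}\CQ$-name. Lemma \ref{names} gives $h_{\Sigma,\nu}(\CA|\pi^{-1}\CQ)\ge\kappa'$ with $\kappa'=\kappa\log q$. For an arbitrary $\CQ$, apply \eqref{triangle} with clopen partitions $\CQ'$ approximating it.
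\end{proof}

Thus conditional sofic entropy is not the difference of the two entropies. The full shift $Y$ carries many other invariant measures, which we must eliminate.

\begin{lemma}\label{model}
The factor map $\pi:(Y,\nu)\to(Z,\pi\nu)$ is measure-theoretically isomorphic to a topological factor map $\hat\pi:\hat Y\to\hat Z$ between uniquely ergodic zero-dimensional systems, in which $\CB$ becomes clopen.
\end{lemma}

\begin{proof}
A Bernoulli shift of a nonamenable group has spectral gap, and so does each of its factors. For an action with spectral gap, the integral is the only invariant mean on $L^\infty$ \cite{Ro}. By the Jordan decomposition, every invariant bounded functional is then a multiple of the integral. By the Hahn--Banach theorem, for each measurable set $A$ the function $1_A-\int1_A$ is a uniform limit of finite sums $\sum_j(\psi_j\circ g_j-\psi_j)$, with $g_j\in G$ and $\psi_j$ simple.

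Start from a countable generating family in the measure algebra. Adjoin translates, Boolean combinations, and the level sets of the functions $\psi_j$ needed for each set. Repeat this countably many times. The result is a countable invariant algebra. Its Stone space is a zero-dimensional metrizable model of the action, on which every invariant measure must give each clopen set its original measure.

Do this first for $Z$, starting from $\CB$. Then do it for $Y$, starting from $\CA$ and the preimage of the algebra just obtained. The inclusion of the two algebras induces $\hat\pi$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{A}]
Let $O\subset\CM(X)$ be open. Below, $\mu$ ranges over invariant measures.

If $\CQ\succeq\CW_k$ and $\nu$ is the $\CQ$-lift of $\mu$, then $h_{\Sigma,\mu}(X|\CQ)\le h_{\Sigma,\nu}(X|\CZ)$. So Proposition \ref{cvp} yields
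\begin{equation}\label{low}
\sup_{\mu\in O}\theta_k(\mu)\le h_\Sigma(X|\CW_k;O).
\end{equation}

Fix $k$ and $\eps>0$, and let $l$ be so large that Lemma \ref{approx} applies to $\CV=\CW_k$ and $\CW=\CW_l$. For $\nu\in\CM(X_{\CW_l},G)$ take the partition $\CQ\succeq\CW_k$ given by that lemma. By \eqref{triangle} and \eqref{factor},
$$
h_{\Sigma,\nu}(X|\CZ)\le h_{\Sigma,\nu_X}(X|\CQ)+\eps\le\theta_k(\nu_X)+\eps .
$$
Hence, by Proposition \ref{cvp}, for every $O$,
\begin{equation}\label{up}
h_\Sigma(X|\CW_l;O)\le\sup_{\mu\in\overline O}\theta_k(\mu)+\eps .
\end{equation}

With $O=\CM(X)$, inequalities \eqref{low} and \eqref{up} give $h^*_\Sigma(X,G)=\lim_k\sup_\mu\theta_k(\mu)$. Letting $O$ shrink to an invariant measure $\mu$, they give
$$
\tilde\theta_k(\mu)\le\inf_{O\ni\mu}h_\Sigma(X|\CW_k;O),\qquad\inf_{O\ni\mu}h_\Sigma(X|\CW_l;O)\le\tilde\theta_k(\mu)+\eps .
$$
Therefore $u_1(\mu)=h^*_\Sigma(\mu)$.

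Finally, the functions $\tilde\theta_k$ are upper semicontinuous and decrease on a compact set. So $\max u_1=\lim_k\max\tilde\theta_k=\lim_k\sup\theta_k$. This is \cite[Proposition 2.4]{BD}; composing with $\arctan$ takes care of infinite values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $S\subset\Omega$ be the projection of $X_\CW$. The fiber over $w$ is a copy of $\bigcap_{g\in G}g^{-1}w_g$. Every open cover of $X_\CW$ is refined by some $\CU\vee\CZ^F$, with $\CU$ an open cover of $X$, and all translates of $\CZ$ are trivial on each fiber. Thus $\bar h_G(X_\CW|S)=\sup_\CU\bar h_G(\CU|\CW)$. By \eqref{pinsker} and \eqref{relative},
\begin{equation}\label{lifted}
h_G(X|\CW)=\sup_{\nu\in\CM(X_\CW,G)}\bigl(h_\nu(X_\CW,G)-h_\nu(\CZ,G)\bigr).
\end{equation}

For the $\CQ$-lift of $\mu$, the term in parentheses is at least $h_\mu(X,G)-h_\mu(\CQ,G)$. This proves ``$\ge$'' in \eqref{exact}. For any $\nu$, with $\mu=\nu_X$, the Abramov--Rokhlin formula \cite{WZ} gives $h_\nu(X_\CW,G)=h_\mu(X,G)+h_\nu(\CZ,G|X)$. By Lemma \ref{coding}, the term in parentheses is at most $h_\mu(X,G)-h_\mu(\CW,G)$. This proves \eqref{exact}.

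Now let $\pi:X'\to X$ be a principal zero-dimensional extension, with a refining sequence $(\CP_m)$ of clopen partitions. Write $\mu=\pi\mu'$.

Given $k$, choose $m$ with $\CP_m\succeq\pi^{-1}\CW_k$. This defines an equivariant map $X'\to X_{\CW_k}$ over $X$, under which $\CZ$ pulls back to a coarsening of $\CP_m$. Lemma \ref{coding}, applied to the image of $\mu'$, gives $h_\mu(\CW_k,G)\le h_{\mu'}(\CP_m,G)$.

Conversely, fix $m$ and $\eps>0$. By \eqref{relative}, $\bar h_G(X'|X)=0$. So for some $F$, every fiber of $\pi$ meets at most $e^{\eps|F|}$ atoms of $\CP_m^F$. These atoms are compact, so for large $k$ the same bound holds for every set $\pi^{-1}W$ with $W\in\CW_k$. For any partition $\CQ\succeq\CW_k$, the infimum formula for relative entropy \cite[Section 3.2]{DZ} gives
$$
h_{\mu'}(\CP_m,G)-h_\mu(\CQ,G)\le\frac1{|F|}H_{\mu'}(\CP_m^F|\pi^{-1}\CQ)\le\eps .
$$
Hence $h_{\mu'}(\CP_m,G)\le h_\mu(\CW_k,G)+\eps$ for all $\mu'$.
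\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Take $G$ and $\Sigma$ from Section 6, and $\hat\pi:\hat Y\to\hat Z$ from Lemma \ref{model}. Let $G$ act trivially on the compact space $\NN\cup\{\infty\}$. Form $X$ from $\hat Y\times(\NN\cup\{\infty\})$ by collapsing $\hat Y\times\{\infty\}$ onto $\hat Z$ through $\hat\pi$.

The space $X$ is compact, metrizable and zero-dimensional. Its clopen sets are exactly the finite unions of sets of two kinds: clopen subsets of some $\hat Y\times\{n\}$ with $n\in\NN$, and sets $B\cup(\hat\pi^{-1}B\times\{n\in\NN:n>n_0\})$ with $B\subset\hat Z$ clopen. Let $\CP$ be the preimage of $\CB$ under the natural map $X\to\hat Z$.

The ergodic measures on $X$ are the copies $\nu_n$ of $\nu$ on $\hat Y\times\{n\}$, and the measure on $\hat Z$. For $\mu=\nu_n$, the equality $h_{\Sigma,\mu}(\CP)=h_{\Sigma,\mu}(X,G)$ is Proposition \ref{lossy}(i). For the measure on $\hat Z$ it holds because $\CB$ generates.

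If $\mu$ is not ergodic, take an invariant set $A$ with $0<\mu(A)<1$. Let $F$ contain $e$ and the generators of $G$. A name in $\AP_i(\{A,X\setminus A\},F,\delta)$ determines a subset of $G/G_i$ of density within $\delta$ of $\mu(A)$, which is invariant under each generator up to $\delta d_i$ points. For small $\delta$ this contradicts Proposition \ref{codes}(c). So both entropies equal $-\infty$.

The equality thus holds for every $\mu$. By the variational principle, the topological entropy is at most $\log|\CB|$.

Finally, take a scale of clopen partitions $\CP_k$. For each $k$ and all large $n$, the trace of $\CP_k$ on $\hat Y\times\{n\}$ is lifted from $\hat Z$. By Proposition \ref{lossy}(ii), $\theta_k(\nu_n)\ge\kappa'$. Theorem \ref{A} gives $h^*_\Sigma(X,G)\ge\kappa'>0$.
\end{proof}

\section{Final comments and an example}

Two questions remain open here. We have not determined for which nonamenable pairs $(G,\Sigma)$, if any, the difference form holds for all actions. Nor have we extended to sofic groups the part of \cite[Theorem 2.2]{DZ} concerning symbolic extensions.

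In \cite[Section 8]{DZ} it is asked whether $F\mapsto H_\mu(\CP^F|\CQ^F)$ satisfies Shearer's inequality. It does. Suppose that $F=\bigcup_jE_j$ and that each element of $F$ lies in at least $k$ of the sets $E_j$. Shearer's inequality with the fixed condition $\CQ^F$, followed by monotonicity in the condition, gives
$$
kH_\mu(\CP^F|\CQ^F)\le\sum_jH_\mu(\CP^{E_j}|\CQ^F)\le\sum_jH_\mu(\CP^{E_j}|\CQ^{E_j}).
$$

\begin{exam}\label{open}
Formula \eqref{exact} fails for open covers. Let $\ZZ$ act by the shift on
$$
X=(\{0,1\}^\ZZ\times\{0\})\cup\bigcup_{n\ge1}(\mathrm{Per}_n\times\{1/n\}),
$$
where $\mathrm{Per}_n$ is the set of sequences of period $n$. Denote points by $(x,t)$, and let $\CW$ consist of the open sets $\{x_0=0\}$, $\{x_0=1\}$ and $\{t>0\}$. The last set is invariant and contains all finite words, so $h_\ZZ(X|\CW)=\log2$. On the other hand, it carries only measures of entropy zero, and every partition finer than $\CW$ generates on $\{t=0\}$. Hence $h_\mu(\CW,\ZZ)=h_\mu(X,\ZZ)$ for every invariant $\mu$.
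\end{exam}

\end{document}
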